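# Cosmic No-Hair in Quintom Cosmology: Inflation and Isotropization for Arbitrary Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a homogeneous quintom universe inflates and isotropizes, with no assumption on the field velocities. For arbitrary positive potentials in the collective mode, and for coupled potentials under a sharp slope condition, an expanding Bianchi I–VIII universe does so exactly when its inverse volume is integrable in time. If the potential decays exponentially, however slowly, type V is the only one of these types in which all data have this property. For exponential potentials we classify the futures of the Bianchi I, Bianchi III and Kantowski–Sachs models and recover the conclusion of Burd and Barrow.

## 1. Introduction

Inflation [1] explains the isotropy of the universe only if anisotropic initial states are driven towards a Friedmann–Lemaître geometry. Collins and Hawking [2] found that with ordinary matter this happens for a set of homogeneous data of measure zero. Wald [3] proved that a positive cosmological constant isotropizes every initially expanding model of Bianchi types I–VIII.

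For a canonical scalar field the answer depends on the potential. Heusler [4] showed that no-hair fails for convex potentials with a vanishing minimum. Kitada and Maeda [5] proved it for $V\propto e^{-\lambda\varphi}$ with $\lambda^2<2$, and Rendall [6] for a class of potentials with a positive lower bound. The Kantowski–Sachs model and its Bianchi I and III companions were studied by Burd and Barrow [7], who concluded that inflation entails isotropy, and by Byland and Scialom [8].

The quintom model adds a phantom field. The Friedmann constraint then no longer bounds the shear or the field velocities. Exponential quintom potentials have been analysed on isotropic backgrounds [9–11], as have general phantom potentials [12], and explicit isotropizing Kantowski–Sachs phantom solutions are known [13].

The closest works to ours are those of Tajahmad [14] and of Tajahmad and Kheiri [15]. Both extend Heusler's proposition to the axisymmetric Bianchi I and III models, and both assume a bound on the phantom velocity along the whole solution. In [14] it is $\dot\varphi_2\le\dot\varphi_1$, and in [15], for a single phantom, it is $\dot\varphi^2\le2\sigma^2$. Neither theorem decides isotropization when the potential tends to zero. Both papers then turn to a local analysis of critical points.

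In this work we remove the velocity hypothesis and treat all Bianchi types I–VIII. Theorem 1 is a necessary and sufficient criterion for inflation with isotropization. Theorem 2 shows that its exceptions really occur, so that the Kitada–Maeda theorem fails for quintom fields even with arbitrarily flat exponentials. Theorems 3 and 4 replace the local analysis of [14] by a global one and correct its conclusions on the Bianchi III and Kantowski–Sachs backgrounds.

## 2. The model and field equations

We set $8\pi G=1$ and take

$$S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\varphi_1)^2+\tfrac12(\partial\varphi_2)^2-V(\varphi_1,\varphi_2)\right],\tag{1}$$

with real homogeneous fields $\varphi=(\varphi_1,\varphi_2)$ and a $C^2$ potential $V>0$. The metric is $-dt^2+h(t)$. Either $h$ is a left-invariant metric of some Bianchi type, or it has the locally rotationally symmetric (LRS) form

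$$h=a^2dr^2+b^2d\Omega_k^2 .\tag{2}$$

Here $d\Omega_k^2$ has constant curvature $k=0$ (B-I), $k=-1$ (B-III) or $k=1$ (Kantowski–Sachs, KS). We write $H_a=\dot a/a$ and $H_b=\dot b/b$.

Let $v=\sqrt{\det h}$ in a fixed invariant frame, so that $v=ab^2$ for (2), and let $\ell=v^{1/3}$ be the average scale factor. Put

$$\theta=\tfrac12h^{-1}\dot h,\qquad \Theta=\operatorname{tr}\theta=\dot v/v,\qquad \sigma^2=\tfrac12\left|\theta-\tfrac13\Theta I\right|^2 .$$

Let $\mathrm{Ric}$ and $\mathcal R$ be the Ricci endomorphism and scalar curvature of $h$. The field equations are the momentum constraint $\operatorname{div}\theta=0$ and

$$\dot\theta+\Theta\theta+\mathrm{Ric}=VI,\tag{3}$$

$$\ddot\varphi_1+\Theta\dot\varphi_1+V_{,1}=0,\qquad \ddot\varphi_2+\Theta\dot\varphi_2-V_{,2}=0,\tag{4}$$

$$\tfrac13\Theta^2=E+\rho,\qquad E=\sigma^2-\tfrac12\mathcal R,\qquad \rho=\tfrac12\dot\varphi_1^2-\tfrac12\dot\varphi_2^2+V .\tag{5}$$

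Solutions are taken on their maximal future interval $[0,t_+)$, and all limits are as $t\to t_+$. The time $t_+$ may be finite, as in a big rip. Positive constants $c,C$ may change from line to line.

We use the standard harmonic time, $d\tau=dt/v$, and denote $d/d\tau$ by a prime. Its range is $[0,\tau_+)$, with $\tau_+=\int_0^{t_+}dt/v$. Define

$$x=\ln v,\quad K=v\theta,\quad Y=v^2V,\quad \kappa=-v^2\mathcal R,\quad Q=\int_0^\tau Y\,d\tau .$$

Then $x'=v\Theta=\dot v=3\ell^2\dot\ell$, and (3)–(4) become

$$K'=YI-v^2\mathrm{Ric},\qquad x''=3Y+\kappa,\qquad \varphi_1''=-v^2V_{,1},\qquad \varphi_2''=v^2V_{,2}.\tag{6}$$

For the metric (2), with $Z=a^2b^2$, the first of these reads

$$(\ln a)''=Y,\qquad (\ln b)''=Y-kZ.\tag{7}$$

Equation (4) gives $\dot\rho=-\Theta(\dot\varphi_1^2-\dot\varphi_2^2)$. Combining this with (5), (6) and $\kappa=2(E-\sigma^2)v^2$, we obtain

$$(\rho v^2)'=2x'Y,\qquad (Ev^2)'=\tfrac23x'\kappa,\qquad (E\ell^2)'=-\tfrac43x'\sigma^2\ell^2 .\tag{8}$$

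The last identity underlies the arguments of [3,5,6]. It requires no energy condition.

We use the following terms.

- A solution **inflates** if $\dot\ell\to\infty$ and, at late times, $\dot\ell\ge c\ell^\delta$ for some $\delta>0$.
- It **isotropizes** if $\sigma/\Theta\to0$.
- It is **Kasner-like** if $\tau_+=\infty$ and $Q$, $x'$ and $\varphi'$ have finite limits.

An inflating solution has $\tau_+<\infty$, because $d\tau=d\ell/(\ell^3\dot\ell)$. In particular, Kasner-like solutions never inflate.

We shall also use an elementary blow-up criterion:

$$y'(\tau_1)>0\ \text{ and }\ y''\ge ce^{\delta y}\ \text{ for }\tau\ge\tau_1\quad\Longrightarrow\quad\tau_+<\infty .\tag{9}$$

Here $\delta>0$. Multiplying by $y'$ and integrating gives $y'\ge ce^{\delta y/2}$, which proves (9).

## 3. Intrinsic properties for general potentials

In Sections 3.1–3.4 the background is of Bianchi type I–VIII and $\Theta(0)>0$. In these types $\mathcal R\le0$ [3,16], so $\kappa\ge0$ and $E\ge\sigma^2$.

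### 3.1. Basic estimates

By (6) the volume is convex in $t$, as noted in [14,15] for the LRS models. More precisely,

$$x'\ge x'(0)+3Q>0,\qquad v\ge v(0)+x'(0)\,t .\tag{10}$$

Equation (8) now gives $E\le C\ell^{-2}$, that is,

$$\frac{\sigma^2+\frac12|\mathcal R|}{\Theta^2}\le\frac{C}{\dot\ell^{2}} .\tag{11}$$

An inflating solution therefore isotropizes. It also satisfies $\int\sigma\,dt\le C\int d\ell/(\ell\dot\ell)<\infty$. Hence $\ell^{-2}h$ converges to a positive definite metric, and $|\mathrm{Ric}|=O(\ell^{-2})=o(\Theta^2)$.

Next suppose that $V\ge V_0>0$ along the solution. Then $(x'^2)'\ge3V_0(v^2)'$, and integration gives $\Theta^2\ge\min\{\Theta(0)^2,3V_0\}$. If $t_+=\infty$, then $\ell\to\infty$ by (10), and the solution inflates.

Finally suppose that $\varphi$ is bounded. Then $|d(v\dot\varphi)/dt|\le Cv$, and since $v$ increases, $|\dot\varphi|\le C(1+t)$. By (5), $\theta$ is bounded on bounded time intervals. On such intervals $h$ stays in a compact set of metrics, so the solution can be continued and $t_+=\infty$. Moreover $V\ge c$, so $Q=\int Vv\,dt\to\infty$. We have shown:

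**Lemma 1.** *For an expanding solution of type I–VIII and any $V>0$:*

1. *Inflation implies isotropization, convergence of $\ell^{-2}h$, and $\mathrm{Ric}/\Theta^2\to0$.*
2. *If $\inf V>0$ and $t_+=\infty$, the solution inflates.*
3. *If $\varphi$ is bounded, then $t_+=\infty$ and $Q\to\infty$.*

Parts 1 and 2 already give isotropization without a velocity hypothesis when the potential has a positive lower bound. We now allow $V$ to approach zero.

### 3.2. Collective mode

Assume

$$\textbf{(A)}\qquad V=V_1(\varphi_1)+V_2(\varphi_2),\qquad V_1\ge0,\quad V_2>0 .$$

No convexity or growth condition is imposed. Put $\rho_1=\frac12\dot\varphi_1^2+V_1$, $\rho_2=-\frac12\dot\varphi_2^2+V_2$ and $Y_2=v^2V_2$. Equation (4) gives

$$\dot\rho_1=-\Theta\dot\varphi_1^2,\qquad \dot\rho_2=\Theta\dot\varphi_2^2,\qquad (\rho_2v^2)'=2x'Y_2 .\tag{12}$$

The monotonicity of $\rho_2$ is also used in [12,15]. Since $\rho_1$ does not increase, $\dot\varphi_1$ is bounded. There are two cases.

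**Case 1: $\rho_2(t_1)>0$ for some $t_1$.** Then $\Theta^2\ge3\rho_2(t_1)$ for $t\ge t_1$, so $\dot\ell\ge c\ell$. If $t_+=\infty$, then $\ell\to\infty$ and the solution inflates.

If $t_+<\infty$, then $\varphi_1$ is bounded, so $\varphi_2$ is unbounded by Lemma 1(3). Hence $\int\dot\varphi_2^2dt=\infty$. By (12) and (5), $\rho_2\to\infty$ and $\Theta\to\infty$. Again the solution inflates.

**Case 2: $\rho_2\le0$ at all times.** Now $\rho_2v^2$ is increasing and non-positive, hence bounded. By (12) and (10),

$$\int Y_2\,dx<\infty,\qquad \int Y_2\,d\tau<\infty,\qquad \varphi_2'^2=2Y_2-2\rho_2v^2\le2Y_2+C .\tag{13}$$

The Cauchy–Schwarz inequality gives $|\varphi_2|\le C(1+\tau)$.

Suppose that $\tau_+<\infty$. Then $\varphi_2$ is bounded and $V_2\ge c$, so the first integral in (13) forces $v$ to be bounded. Thus $t_+=\int v\,d\tau<\infty$, and $\varphi_1$ is bounded too. This contradicts Lemma 1(3). Therefore $\tau_+=\infty$ in Case 2.

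Call $V_i$ **subexponential** if for every $\epsilon>0$ there is $c_\epsilon>0$ with $V_i(s)\ge c_\epsilon e^{-\epsilon|s|}$ for all $s$. One such potential is enough to exclude Case 2.

- If $V_2$ is subexponential, then $|\varphi_2|\le C(1+\tau)$ and $x\ge x(0)+x'(0)\tau$ give $Y_2\to\infty$. This contradicts (13).
- If $V_1$ is subexponential, use (5) to get $\frac12\varphi_1'^2\le\frac13x'^2-\rho_2v^2\le Cx'^2$. Then $|\varphi_1|\le C+C(x-x(0))$, so $x''\ge3v^2V_1\ge ce^{x}$. By (9), $\tau_+<\infty$, a contradiction.

### 3.3. Multiplicative mode and coupled potentials

Assume instead that there are constants $L_1,L_2\ge0$ with

$$\textbf{(B)}\qquad |V_{,1}|\le L_1V,\qquad |V_{,2}|\ge L_2V,\qquad L_1^2-L_2^2<2 .$$

The potential need not factorize. If $L_1<\sqrt2$ we may take $L_2=0$, and the dependence on the phantom is then unrestricted.

Suppose that $\tau_+<\infty$. If $Q$ were bounded, $\varphi_1'$ would be bounded by (6). Since $\rho v^2$ increases, we would have

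$$\varphi_2'^2=\varphi_1'^2+2Y-2\rho v^2\le C+2Y .$$

Both fields would then be bounded, contrary to Lemma 1(3). Hence $Q\to\infty$.

Integrating (6) gives $|\varphi_1'|\le L_1Q+C$. It also gives $|\varphi_2'|\ge L_2Q-C$, because $V_{,2}$ has a fixed sign when $L_2>0$. Choose $\mu$ with $\max\{0,L_1^2-L_2^2\}<\mu<2$. Then

$$\limsup\frac{\varphi_1'^2-\varphi_2'^2}{Q^2}<\mu .\tag{14}$$

On the other hand, (8) and (10) give $(\rho v^2)'\ge6QQ'$, so $\rho v^2\ge3Q^2-C$. At late times, therefore, $\rho>0$ and

$$\rho'=-x'\,\frac{\varphi_1'^2-\varphi_2'^2}{v^2}\ge-\frac\mu3\,x'\rho .$$

Thus $\rho\ge c\ell^{-\mu}$, and (5) yields

$$\dot\ell^{2}\ge\tfrac13\ell^2\rho\ge c\,\ell^{2-\mu}.$$

If $\ell\to\infty$, this shows that $\dot\ell\to\infty$. If $\ell$ is bounded, the same follows from $3\ell^2\dot\ell\ge3Q$. So the solution inflates.

This last argument used only $Q\to\infty$ and (14), with some $0<\mu<2$.

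### 3.4. Types V and VIII

We now show that $\tau_+<\infty$ for every $V>0$ in type V, and in type VIII outside its LRS family.

Every left-invariant metric of type V has constant negative curvature [16]. Using the momentum constraint, $\dot{\mathcal R}=-2\operatorname{tr}(\theta\,\mathrm{Ric})=-\frac23\Theta\mathcal R$. Hence $\kappa=ce^{4x/3}$, and (9) gives $\tau_+<\infty$.

In type VIII the solution is diagonal in a frame with structure constants $(-1,1,1)$ [17]. Let $a_1,a_2,a_3$ be the scale factors, and put $(N_1,N_2,N_3)=(-a_1^2,a_2^2,a_3^2)$. Equation (6) reads

$$(\ln a_i)''=Y-\tfrac12\left[N_i^2-(N_j-N_l)^2\right],\qquad\{i,j,l\}=\{1,2,3\}.$$

Set $B=a_2a_3$, $G=a_1^2B$ and $d=\ln(a_2/a_3)$, so that $BG=v^2$. Then

$$\begin{aligned}(\ln B)''&=2Y+G^2B^{-2}+2G\cosh d,\\ (\ln G)''&=4Y+4B^2\sinh^2d+2G\cosh d,\\ d''&=-(4B^2\cosh d+2G)\sinh d .\end{aligned}\tag{15}$$

The LRS solutions are those with $d\equiv0$. For all others, $(d,d')$ never vanishes. We treat $d$ as an oscillator of growing frequency, in the spirit of the vacuum analysis in [18].

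Suppose that $\tau_+=\infty$. Since $(\ln G)''\ge2G$, criterion (9) forces $(\ln G)'\le0$ at all times. So $G$ and $(\ln G)'$ are bounded, and each term of $(\ln G)''$ is integrable.

Next, $(\ln B)'=2x'-(\ln G)'\ge2x'(0)$, so $B$ grows at least exponentially. It follows that $(\ln B)''$ is integrable too, and $x'$ is bounded. Since $d'^2\le4\sigma^2v^2\le4(\frac13x'^2-\rho v^2)$, the derivative $d'$ is bounded. Together with $\int B^2\sinh^2d\,d\tau<\infty$, this gives $d\to0$.

Consider the energy

$$\mathcal E=\tfrac12d'^2+2B^2\sinh^2d+2G(\cosh d-1).$$

It satisfies

$$\mathcal E'=4B^2(\ln B)'\sinh^2d+2G(\ln G)'(\cosh d-1).$$

Because $\cosh d-1\le\frac12\sinh^2d$ and $B\to\infty$, we have $\mathcal E'\ge0$ at late times. For a non-LRS solution, therefore, $\mathcal E\ge c$ at late times.

However,

$$(dd')'=d'^2-(4B^2\cosh d+2G)\,d\sinh d .$$

The last term is integrable and $dd'$ is bounded. Hence $d'^2$ is integrable, and so is $\mathcal E$. This contradiction proves that $\tau_+<\infty$.

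Collecting Sections 3.1–3.4, we arrive at the main result.

**Theorem 1.** *Let $V$ satisfy (A) or (B), and consider a solution of Bianchi type I–VIII with $\Theta(0)>0$.*

1. *The solution inflates if and only if $\int_0^{t_+}dt/v<\infty$. In that case it isotropizes, $\ell^{-2}h$ converges to a positive definite metric, and $\mathrm{Ric}/\Theta^2\to0$.*
2. *The integral is finite for every solution of type V and every non-LRS solution of type VIII.*
3. *Under (A), the integral is finite if and only if the phantom energy density $\rho_2$ is positive at some time. If $V_1$ or $V_2$ is subexponential, this holds for all solutions of all these types.*

Taking $V_1=0$ and $\dot\varphi_1=0$ gives the same statements for a single phantom field with any positive potential. Theorem 3 will show that the constant 2 in (B) is optimal.

### 3.5. Solutions that keep their hair

We next show that the exceptions allowed by Theorem 1 occur. Assume:

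**(D)** There are $\nu>0$ and an open convex cone $\Gamma\subset\mathbb R^2$, containing a vector $n=(\pm1,\pm1)$, such that $V+|\nabla V|\le Ce^{-\nu|\varphi|}$ on $\Gamma$.

**The geometry.** The Lie algebras of types I–VII have a two-dimensional abelian ideal $\mathfrak n=\langle e_2,e_3\rangle$. Let $D=\mathrm{ad}_{e_1}|_{\mathfrak n}$. Type V is the case in which $D$ is a nonzero multiple of the identity.

We take $h$ and $\theta$ block diagonal with respect to $\mathbb Re_1\oplus\mathfrak n$. The evolution preserves this form, because reversing the sign of $\mathfrak n$ is an automorphism. Up to a choice of basis, these are the general data in every type except $\mathrm{VI}_{-1/9}$ [17]. The momentum constraint becomes

$$K^1{}_1\operatorname{tr}D=\operatorname{tr}(DK_{\mathfrak n}).$$

The Ricci tensor is quadratic in the orthonormal structure constants, which are the entries of $h_{11}^{-1/2}h_{\mathfrak n}^{1/2}Dh_{\mathfrak n}^{-1/2}$. Since $v^2=h_{11}\det h_{\mathfrak n}$, we obtain

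$$v^2|\mathrm{Ric}|\le C\det h_{\mathfrak n}\,\operatorname{tr}\left(h_{\mathfrak n}Dh_{\mathfrak n}^{-1}D^T\right)\le C|h_{\mathfrak n}|^2 .\tag{16}$$

Take $h(0)=I$, and choose a matrix $K_0$ of trace 1 satisfying the momentum constraint as follows.

- If $\operatorname{tr}D=0$, take $K_0=\operatorname{diag}(3,-1,-1)$.
- If $\operatorname{tr}D\ne0$ and the type is not V, scale $e_1$ so that $\operatorname{tr}D=1$. As $D$ is not scalar, there is a basis with $De_2=-2e_2+e_3$. The diagonal entries of $D$ are then $-2$ and $3$. Take $K_0=\operatorname{diag}(7,-5,-1)$.
- For the metrics (2), and for LRS type VIII with $a=a_1$ and $b=a_2=a_3$, take $K_0=\operatorname{diag}(-3,2,2)$. Here $v^2|\mathrm{Ric}|\le C(a^2b^2+a^4)$ replaces (16).

**The fields.** Choose $L$ so large that

$$p=\left(Ln_1,\ n_2\sqrt{L^2+|K_0|^2-1}\right)$$

lies in $\Gamma$ and $\nu|p|\ge4$. Fix $\varphi(0)\in\Gamma$. For large $\Lambda$, put $K(0)=\Lambda K_0$ and $\varphi_1'(0)=\Lambda p_1$. The constraint (5) reads

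$$\varphi_2'^2=\varphi_1'^2+|K|^2-(\operatorname{tr}K)^2+2Y+\kappa,$$

so it has a solution $\varphi_2'(0)=\Lambda p_2+O(1/\Lambda)$.

**The evolution.** Use an orthonormal frame propagated by $\hat e_i'=-K\hat e_i$. In this frame (6) holds for the components of $K$, since $K$ commutes with itself. Put

$$\Delta=|K-\Lambda K_0|+|\varphi'-\Lambda p|,$$

and fix a small $\epsilon>0$ independent of $\Lambda$. As long as $\Delta\le\epsilon\Lambda$, the following hold.

- The field stays in $\Gamma$, with $|\varphi|\ge(|p|-\epsilon)\Lambda\tau-C$.
- The volume obeys $x\le(1+\sqrt3\epsilon)\Lambda\tau+C$.
- In the first two cases $|h_{\mathfrak n}|$, and in the third $ab$ and $a^2$, are at most $Ce^{-\Lambda\tau/2}$.

Consequently

$$v^2\left(V+|\nabla V|+|\mathrm{Ric}|\right)\le Ce^{-\Lambda\tau},$$

and (6) gives $\Delta(\tau)\le\Delta(0)+C/\Lambda$. The constant is independent of $\Lambda$ and is uniform for $(h(0),\varphi(0))$ near the chosen values.

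For large $\Lambda$, a continuity argument shows that all such data with $\Delta(0)<\epsilon\Lambda/2$ satisfy $\Delta<\epsilon\Lambda$ for ever. Thus $\tau_+=\infty$, the quantities $Q$, $K$ and $\varphi'$ converge, and $K/\Lambda$ stays close to $K_0$. This proves:

**Theorem 2.** *Assume (D). In each of the Bianchi types I–VII other than V, a nonempty open set of block-diagonal data gives Kasner-like solutions that expand for ever, with $v/t$ and $\sigma/\Theta$ tending to positive constants. The same holds within LRS type VIII and within each of the models B-I, B-III and KS.*

These solutions have $\rho<0$. They are therefore missed when the phase space is restricted to non-negative scalar-field energy.

Now let $V_1,V_2$ be positive and convex, and suppose that $-\ln V_i(s)/|s|$ has limits, possibly infinite, as $s\to\pm\infty$. If $V_i$ is not subexponential, it decays exponentially in one direction, say as $s\to+\infty$. Convexity gives $|V_i'(s)|\le V_i(s-1)$, so its derivative decays too. If this happens for both potentials, (D) holds. Theorems 1 and 2 then combine into an equivalence.

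**Corollary.** *For such potentials in the collective mode, all expanding solutions of a given type I–VIII inflate and isotropize if and only if the type is V or one of $V_1,V_2$ is subexponential.*

### 3.6. Kantowski–Sachs and Bianchi IX

Positive curvature can be handled under (A) by a condition on the initial data, as in [3]. Put $r=b^{-2}$ for KS. For type IX, let $2r\propto\ell^{-2}$ be the scalar curvature of the round metric of the same volume. In both cases $\mathcal R\le2r$ [3].

Suppose that initially $\Theta>0$ and $\rho_2>r$, and in KS also $H_b>0$. While $\Theta$ (and $H_b$, in KS) stays positive, $\rho_2-r$ increases and

$$\tfrac13\Theta^2-\sigma^2\ge\rho_2-r\ge c .\tag{17}$$

In KS the left side equals $H_b(2\Theta-3H_b)$. So neither $\Theta$ nor $H_b$ can vanish, and (17) holds for ever. By (8), $\sigma^2\le C\ell^{-2}+r$ is bounded.

If $\rho_2\to\infty$, then $\Theta\to\infty$ and $\sigma/\Theta\to0$.

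If $\rho_2$ is bounded, then $\Theta$ is bounded and $\int\dot\varphi_2^2dt<\infty$. The fields and their velocities are then bounded on bounded time intervals, so $t_+=\infty$ and $\ell\to\infty$. In KS, (17) also gives $H_b\ge c$. Hence $r\to0$ and $\sigma\to0$.

**Proposition 1.** *Under (A), every KS or Bianchi IX solution with these initial inequalities inflates and isotropizes.*

## 4. Global dynamics with exponential potentials

The expansion-normalized phase space is not compact, so a list of its critical points does not determine the future of a solution. We use instead the monotone quantity $Q$. Following [14], we consider two classes.

**Class-1 (multiplicative mode):** $V=V_0e^{-\lambda_1\varphi_1-\lambda_2\varphi_2}$ with $(\lambda_1,\lambda_2)\ne0$. Put

$$m=\lambda_1^2-\lambda_2^2,\qquad \xi=(\lambda_1,-\lambda_2).$$

**Class-2 (collective mode):** $V=V_{01}e^{-\lambda_1\varphi_1}+V_{02}e^{-\lambda_2\varphi_2}$ with $\lambda_1\lambda_2\neq0$. Put

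$$m=-\lambda_2^2,\qquad \xi=(0,-\lambda_2).$$

All prefactors are positive. In both classes $\xi_1^2-\xi_2^2=m$, $|\nabla V|\le CV$, and (D) holds. The background is either of Bianchi type I–VIII with $\Theta(0)>0$, or KS with arbitrary data.

### 4.1. Reduction of the two classes

**Bounded $Q$.** Here $\varphi'$ converges, by (6).

In a Bianchi model $\tau_+=\infty$, since otherwise $\varphi$ would be bounded, contrary to Lemma 1(3). The increasing function $x'$ is bounded, since otherwise $(\ln Y)'=2x'+O(1)$ would make $Y$ diverge. So the solution is Kasner-like and $\kappa$ is integrable.

By (8), $Ev^2$ does not decrease. If $E(0)>0$, the identity $\sigma^2v^2=Ev^2-\kappa/2$ then gives $\limsup\sigma/\Theta>0$. If $E(0)=0$, then $E\equiv0$ and the solution is a flat Friedmann–Lemaître model.

In KS, put $J=\int_0^\tau Z\,d\tau$, so that $(\ln Z)'=4Q-2J+O(1)$. If $J$ diverged, $(\ln Z)'$ would tend to $-\infty$, which makes $J$ bounded. So $J$ is bounded. By (7), $(\ln a)'$ and $(\ln b)'$ converge. Hence $\tau_+=\infty$ and the solution is Kasner-like.

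**Unbounded $Q$.** We claim that

$$\int_0^{\tau_+}Q\,d\tau=\infty .\tag{18}$$

Otherwise $\tau_+<\infty$, and $\varphi$ is bounded because $|\varphi'|\le C(1+Q)$.

In KS, both $(\ln a)'$ and $(\ln b)'$ are at most $Q+C$. Then $Y$ is bounded, and so is $Q$, a contradiction.

In a Bianchi model, Lemma 1(3) gives $t_+=\infty$, and $c\le V\le C$. The inequality $(\rho v^2)'\le C(v^2)'$ bounds $\rho$ from above, and hence bounds $\Theta$. Therefore $Q=\int Vv\,dt\ge c(v-v(0))$, and $\int Q\,d\tau=\int Q\,dt/v=\infty$. This contradiction proves (18).

In Class-2, let $V_1,V_2$ be the two terms of $V$ and put $Q_i=\int_0^\tau v^2V_i\,d\tau$. Then

$$\varphi'=\varphi'(0)+(\lambda_1Q_1,-\lambda_2Q_2),\qquad \left(\ln\frac{V_2}{V_1}\right)'=\lambda_1^2Q_1+\lambda_2^2Q_2+O(1).$$

By (18), $V_1/V_2\to0$. By l'Hôpital's rule, $Q_1/Q\to0$. In Class-1, $\varphi'=\varphi'(0)+\xi Q$ exactly. So in both classes

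$$\varphi'=(\xi+o(1))Q,\qquad (\ln V)'=-(m+o(1))Q .\tag{19}$$

### 4.2. Bianchi types I–VIII

If $Q\to\infty$ and $m<2$, then (19) implies (14) for some $0<\mu<2$. By Section 3.3 the solution inflates.

Conversely, let a solution inflate, with $m$ arbitrary. Then $Q\to\infty$ by Section 4.1. Since $\kappa\le2Ev^2\le C\ell^4$,

$$\int_0^\tau\kappa\,d\tau\le C\int\frac{\ell\,d\ell}{\dot\ell}\le C\ell^2=o(x').$$

Hence $x'=(3+o(1))Q$, and $\ell\to\infty$ by (18). From (5), (11) and (19),

$$\frac\sigma\Theta\to0,\qquad \frac{\dot\varphi}{\Theta}\to\frac\xi3,\qquad \frac V{\Theta^2}\to\frac{6-m}{18}.\tag{20}$$

This is the point CP2 of [14] in either class. The Raychaudhuri equation $3\ddot\ell/\ell=V-2\sigma^2-\dot\varphi_1^2+\dot\varphi_2^2$ then gives

$$\frac{d\ln\dot\ell}{d\ln\ell}\to1-\frac m2 .\tag{21}$$

So inflation requires $m<2$. For $m<0$, (21) also shows that $t_+<\infty$ and $\Theta\to\infty$, which is a big rip.

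**Theorem 3.** *Consider an expanding solution of type I–VIII with a potential of Class-1 or Class-2.*

1. *If $m<2$, as is always the case in Class-2, the solution is either Kasner-like or it inflates and satisfies (20) and (21).*
2. *If $m\ge2$, it does not inflate.*
3. *A Kasner-like solution isotropizes only if it is exactly a flat Friedmann–Lemaître model. Kasner-like solutions are absent in type V and in non-LRS type VIII. For all values of the slopes, they include the open sets of Theorem 2.*

### 4.3. The backgrounds B-I, B-III and KS

Let $Q\to\infty$, and put $J=\int_0^\tau Z\,d\tau$ and $W=Vb^2=Y/Z$. By (7) and (19),

$$\frac{H_b}{H_a}=\frac{Q-kJ+O(1)}{Q+O(1)},\qquad \frac{\dot\varphi}{H_a}\to\xi,\tag{22}$$

$$(\ln Y)'=(6-m+o(1))Q-4kJ .\tag{23}$$

If $W$ has a limit $W_\infty\in[0,\infty]$, l'Hôpital's rule gives $J/Q\to1/W_\infty$. Note also that $(\ln Y)'\to-\infty$ is impossible, because it would make $Q$ bounded.

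Let $\hat V=V$ in Class-1 and $\hat V=V_2$ in Class-2, and put $u=\ln(\hat Vb^2)$. Then $We^{-u}\to1$, and

$$u'=(2-m+o(1))Q-2kJ,\qquad u''=Z\left[(2-m+\varepsilon)e^u-2k\right].\tag{24}$$

Here $\varepsilon=2(V-\hat V)/\hat V$ is non-negative, tends to zero, and vanishes in Class-1.

**▼ B-I.** Equation (22) gives $H_b/H_a\to1$, and (23) requires $m\le6$. This flat case is included for completeness. In Class-1 it reduces to Liouville's equation, and its canonical counterpart was solved exactly in [19]. ▲

**▼ B-III.** For $m<2$, Theorem 3 gives $H_b/H_a\to1$. The remaining values occur only in Class-1.

For $m=2$, $u$ is convex, so $W_\infty$ exists. If it were finite, (24) would give $u'\ge cQ$ at late times, and then $u\to\infty$ by (18). So $W_\infty=\infty$ and $H_b/H_a\to1$.

For $m>2$, use the time $s$ defined by $ds=\sqrt Z\,d\tau=dt/b$, and put $\eta=b(H_a+H_b)=\frac12(\ln Z)_s$. Equations (7) and (24) become

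$$u_{ss}+\eta u_s=2-(m-2)e^u,\qquad \eta_s=2e^u+1-\eta^2 .$$

Since $(\ln Z)'\to\infty$, $\eta$ is eventually positive. The second equation then keeps it away from zero. From that time on, the function

$$F=\tfrac12u_s^2+(m-2)e^u-2u$$

satisfies $F_s=-\eta u_s^2\le0$. So $u$ and $u_s$ are bounded, and then so is $\eta$.

The range of $s$ is infinite, since otherwise $Z$ and $Q=\int W\sqrt Z\,ds$ would be bounded. LaSalle's invariance principle gives $W\to2/(m-2)$. By (22), $H_b/H_a\to m/2$. ▲

**▼ KS.** We first show that $u$ has a limit in $[-\infty,\infty]$. For $m\ge2$ it is concave. For $m<2$, put $e^{u_*}=2/(2-m)$. By (24), for each $\delta>0$ the function $u$ eventually has no local maximum above $u_*+\delta$ and no local minimum below $u_*-\delta$. This excludes $\liminf u<\limsup u$. There are thus three possibilities.

*(i) $W_\infty=0$.* Then $J/Q\to\infty$ and $(\ln Y)'\to-\infty$, which is impossible.

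*(ii) $W_\infty=\infty$.* Then $J/Q\to0$.

If $m\ge2$, we have $u'\le u'(0)-2J$. So $u\to\infty$ requires $\tau_+=\infty$ and bounded $J$. This contradicts $(\ln Z)'=4Q-2J+O(1)\to\infty$. Hence $m<2$.

Now $H_b/H_a\to1$ and $x'=(3+o(1))Q$. L'Hôpital's rule and (23) give $Y/Q^2\to(6-m)/2$. Therefore (20) and (21) hold, $\ell\to\infty$, and the solution inflates and isotropizes.

These solutions form a nonempty open set. Each of them eventually satisfies the open conditions

$$e^u>\max\left\{\frac12,\frac2{2-m}\right\},\qquad u'>0,\qquad Z'>0 .\tag{25}$$

Conversely, for $m<2$ the conditions (25) persist, because they imply $u''>0$ and $(\ln Z)''=2Z(2W-1)>0$. They also bound $Y$ from below. So $Q\to\infty$ by Section 4.1, and $u$ increases from above $u_*$. By (iii) below, this forces $W_\infty=\infty$. Data with $\dot\varphi=0$, large $b$ and $H_a=H_b=\sqrt{(V-b^{-2})/3}$ satisfy (25).

*(iii) $0<W_\infty<\infty$.* By (24), $u'/Q\to2-m-2/W_\infty$, and by (18) this limit must vanish. Thus $m<2$, $W_\infty=2/(2-m)$ and $H_b/H_a\to m/2$. Equation (23) gives $(\ln Y)'/Q\to2+m$, so $m\ge-2$. At $m=-2$ we have $\Theta/H_a\to-1$, and the volume contracts.

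For $|m|<2$ we show that the data leading to (iii) form a null set. Write $V=\sum_jV^{(j)}$ as a sum of one or two exponentials $V^{(j)}\propto e^{-\lambda^{(j)}\cdot\varphi}$, and put $\xi^{(j)}=(\lambda^{(j)}_1,-\lambda^{(j)}_2)$. Introduce

$$X_a=bH_a,\qquad X_b=bH_b,\qquad \pi=b\dot\varphi,\qquad W_j=b^2V^{(j)},$$

so that $\eta=X_a+X_b$ and $W=\sum_jW_j$. In the time $s$ these obey the polynomial system

$$\begin{aligned}\frac{dX_a}{ds}&=W-\eta X_a,&\qquad \frac{dX_b}{ds}&=W-1-\eta X_b,\\ \frac{d\pi}{ds}&=\sum_j\xi^{(j)}W_j-\eta\pi,&\qquad \frac{dW_j}{ds}&=W_j\left(2X_b-\lambda^{(j)}\!\cdot\pi\right).\end{aligned}\tag{26}$$

The constraint is the smooth hypersurface

$$\mathcal C\equiv\eta^2-X_a^2+1-\tfrac12(\pi_1^2-\pi_2^2)-W=0,$$

and $d\mathcal C/ds=-2\eta\,\mathcal C$.

In case (iii), l'Hôpital's rule gives $Y/Q^2\to(2+m)/2$, and so $Z/Q^2\to(4-m^2)/4$. Since $Z\to\infty$ while $\eta$ is bounded, $s\to\infty$. The solution converges to the equilibrium

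$$X_a=\frac2{\sqrt{4-m^2}},\qquad X_b=\frac m2X_a,\qquad \pi=\xi X_a,\qquad W=\frac2{2-m},$$

with $W_1=0$ in Class-2. At this point $\eta=\eta_*>0$.

Linearize there, restricting in Class-2 to the invariant hyperplane $W_1=0$. Equation (24) gives the closed equation

$$\delta u_{ss}+\eta_*\delta u_s-2\,\delta u=0,$$

which has a positive characteristic root. The eigenvalue transverse to $\mathcal C=0$ is $-2\eta_*<0$. So the positive eigenvalue belongs to the flow on the constraint hypersurface.

By the centre-stable manifold theorem [20], the forward orbits that stay near such an equilibrium lie on a $C^1$ submanifold of positive codimension. The orbits converging to it therefore lie in countably many flow images of that submanifold, which form a null set. The map from initial data to $(X_a,X_b,\pi,W_j)$ is a submersion, so the corresponding data are also null. ▲

We have established the following classification.

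**Theorem 4.** *For potentials of Class-1 or Class-2, consider any expanding B-I or B-III solution, or any KS solution. Either it is Kasner-like, or $\dot\varphi/H_a\to\xi$ and $H_b/H_a$ converges as in the table.*

| Background | Range of $m$ | Limit of $H_b/H_a$ |
|---|---|---|
| B-I | $m\le6$ | $1$ |
| B-I | $m>6$ | all solutions are Kasner-like |
| B-III | $m\le2$ | $1$ |
| B-III | $m>2$ | $m/2$ |
| KS | $m<-2$ | $1$ |
| KS | $-2\le m<2$ | $1$ or $m/2$ |
| KS | $m\ge2$ | all solutions are Kasner-like |

*For $m<2$, the KS solutions with limit 1 inflate, isotropize and form a nonempty open set. The KS data that inflate without isotropizing have measure zero.*

In Class-1 the anisotropic limit $H_b/H_a=m/2$ is the point CP4 of [14]. For $m\neq-1$, the constraint (5) at this point gives

$$\frac{k}{b^2\Theta^2}=\frac{4-m^2}{4(1+m)^2}.$$

The point thus belongs to KS for $|m|<2$ and to B-III for $m>2$. At $m=0$ it is the Nariai solution. Reference [14] makes the opposite assignment, because the curvature term has the wrong sign in its normalized constraint.

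## 5. Conclusion

We have studied inflation and isotropization in the quintom model for arbitrary initial velocities. The results are as follows.

- **Bianchi I–VIII.** Under (A) or (B), the universe inflates and isotropizes exactly when $\int dt/v$ converges. This always happens in type V and in non-LRS type VIII. In the collective mode it happens in every type once one of the two potentials is subexponential.
- **Failure of no-hair.** For exponentially decaying potentials, every remaining type contains an open set of ever-expanding anisotropic Kasner-like solutions, however small the slopes are. In type VIII such solutions are confined to the LRS family.
- **Kantowski–Sachs and Bianchi IX.** In the collective mode, a phantom energy density above the curvature scale is enough for inflation and isotropization of an expanding model (with $H_b>0$ in KS). With exponential potentials, KS inflates and isotropizes on an open set of data in the collective mode, and also in the multiplicative mode when $\lambda_1^2-\lambda_2^2<2$. Reference [14] found neither behaviour in KS.

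Isotropy without inflation, in the sense discussed by Collins and Hawking, occurs in the multiplicative mode for the non-Kasner-like B-I solutions with $2\le\lambda_1^2-\lambda_2^2\le6$. The conclusion of Burd and Barrow survives the addition of a phantom field. Inflation implies isotropization for every positive potential in types I–VIII, and for almost all KS data with exponential potentials.

We have not determined the end states of the non-LRS models with $\lambda_1^2-\lambda_2^2\ge2$, or of Bianchi IX outside Proposition 1.
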